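\documentclass{article}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks
\newcommand{\ep}{\varepsilon}
\newcommand{\va}{\bm a}\newcommand{\vb}{\bm b}\newcommand{\vg}{\bm g}
\newcommand{\vp}{\bm p}\newcommand{\vq}{\bm q}\newcommand{\vv}{\bm v}
\newcommand{\vw}{\bm w}\newcommand{\vx}{\bm x}\newcommand{\vl}{\bm\ell}
\newcommand{\vxi}{\bm\xi}
\newcommand{\cM}{\mathcal M}\newcommand{\cE}{\mathcal E}
\newcommand{\av}[1]{\bigl\langle #1\bigr\rangle}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\begin{document}

\title{RADIATION BACKREACTION ON GENERIC BINARY ORBITS\\ TO ALL ORDERS IN THE SPIN}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Kerr black hole with a nonspinning companion of any mass, and keep the leading post-Newtonian term of every power of the spin. A change of variables separates the motion. Its three constants continue the energy $E$, the magnitude $L$ of the orbital angular momentum and its spin projection $L_S$ to all orders. We obtain their averaged radiative losses without expanding in the spin, the eccentricity, the inclination or the mass ratio. The spin series of the losses per period converge for small spin, and every coefficient is a polynomial given by a residue. The power is tabulated through fourth order. For two aligned spins the series are summed in complete elliptic integrals.
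\end{abstract}

\section{Introduction}

The system treated here is a black hole of mass $m_1$ and spin $\bm S$, bound to a nonspinning body of mass $m_2$. Gergely, Perj\'es and Vas\'uth \cite{GPV} found the averaged losses of $E$, $L$ and $L_S$ on its generic orbits to first order in $S$. Their method needs a decoupled radial equation, and it reduces each average to a residue. We show that both features persist when all the spin-induced multipoles of the black hole are included.

As in Refs.~\cite{VS,SSV}, we expand in $\ep=1/c$ at fixed Kerr radius $\va=\bm S/(m_1c)$, and we do not expand in $\va$. The order $\ep^0$ contains the leading post-Newtonian (PN) term of every even power of the spin. The order $\ep^1$ does the same for every odd power. {\em All equations are understood up to terms of relative order $\ep^2$.} Tails are therefore omitted, and so is horizon absorption. For a real black hole $a\le Gm_1/c^2$, so the term $a^n$ is one of the contributions of order $n$PN ($n$ even) or $(n+\frac12)$PN ($n$ odd).

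The main result, Eq.~(\ref{main}), gives the averaged losses of all three constants {\em to all orders in the spin, on generic orbits, for any mass ratio}. For comparable masses, averaged losses on eccentric orbits have been available through second order in the spins \cite{SS,Morras,HK}, and the power to all orders only for circular orbits with aligned spins \cite{SSV}.

\section{The motion without radiation}

We put $G=m_1+m_2=1$, $X=m_2$ and $\mu=m_1m_2$. Energies and momenta are per unit reduced mass $\mu$. For two vectors $\vq,\vb$ define
\begin{gather*}
\vw=\vq-i\vb,\qquad \rho=\sqrt{\vw\cdot\vw}=r-iy\quad(r>0),\qquad
\Sigma=r^2+y^2,\qquad \Delta=r^2+b^2,\\
U(\vq,\vb)=\re\frac1\rho=\frac r\Sigma,\qquad
\bm W(\vq,\vb)=\frac{2U}{\Delta}\,\vb\times\vq .
\end{gather*}
Then $r$, $y/b$ and the azimuth $\varphi$ are oblate spheroidal coordinates about $\vb$, with $q^2=r^2-y^2+b^2$ and $\vb\cdot\vq=ry$. Differentiation gives
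\begin{equation}\label{grad}
\nabla U=-\re\frac{\vw}{\rho^3},\qquad
\frac{\partial U}{\partial\vb}=-\im\frac{\vw}{\rho^3},\qquad
\nabla\times\bm W=2\im\frac{\vw}{\rho^3}.
\end{equation}
We start from the Hamiltonian of Vines and Steinhoff, Eqs.~(2.23)--(2.25) of Ref.~\cite{VS}:
\begin{equation}\label{H}
H=\tfrac12p^2-U+\ep\,\vp\cdot\bm W+\tfrac12\ep X(\vp\times\va)\cdot\nabla U .
\end{equation}
Here $U$ and $\bm W$ are evaluated at $(\vx,\va)$. The brackets are $\{x_i,p_j\}=\delta_{ij}$ and $\{a_i,a_j\}=\ep X\epsilon_{ijk}a_k$, so the spin precesses when $X\ne0$.

Introduce the variables
\begin{equation}\label{new}
\vq=\vx+\tfrac12\ep X\,\vp\times\va,\qquad
\vv=\vp+\ep\bm W,\qquad
\vb=\va+\ep X\,\vx\times\vp .
\end{equation}
The vector $\vb$ is $\ep X$ times the total angular momentum. It is therefore constant, and it commutes with every scalar. The last term of (\ref{H}) moves the argument of $U$ to $\vx'=\vx-\frac12\ep X\vp\times\va$, and
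\[
\vx'-i\va=\vw-i\ep X\,\vp\times\vw .
\]
This is an infinitesimal complex rotation of $\vw$, so it leaves $\rho$ unchanged. (The use of complex positions for spinning bodies is an old idea \cite{NW}.) Hence
\[
H=E=\tfrac12v^2-U(\vq,\vb).
\]
The brackets of the new variables are $\{q_i,v_j\}=\delta_{ij}$ and
\begin{align*}
\{q_i,q_j\}&=-\ep X\epsilon_{ijk}b_k,&
\{v_i,v_j\}&=-\ep\,\epsilon_{ijk}(\nabla\times\bm W)_k,\\
\{q_i,b_j\}&=\ep X\epsilon_{ijk}q_k,&
\{v_i,b_j\}&=\ep X\epsilon_{ijk}v_k .
\end{align*}
For a scalar $C(\vq,\vv,\vb)$ they give
\begin{equation}\label{qC}
\{\vq,C\}=\frac{\partial C}{\partial\vv}
+\ep X\Bigl(\vb\times\frac{\partial C}{\partial\vq}-\vq\times\frac{\partial C}{\partial\vb}\Bigr).
\end{equation}
The term in parentheses vanishes for any function of $\rho$ and $\bar\rho$, because $\vw\times\vw=0$. With (\ref{grad}), the equations of motion become
\begin{equation}\label{eom}
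\dot\vq=\vv,\qquad
\dot\vv=-\re\frac{\vw}{\rho^3}-\ep\gamma\,\vv\times\im\frac{\vw}{\rho^3},\qquad
\gamma=2+X .
\end{equation}
The axis is now fixed, and the mass ratio appears only in $\gamma$. For $\ep=0$ this is Euler's two-centre problem with imaginary separation, the known Newtonian analogue of the Kerr field \cite{Euler}.

Equations (\ref{eom}) also follow from the auxiliary Hamiltonian $\frac12\pi^2-U+\ep\gamma U\Lambda/\Delta$. In it $\vb$ is a parameter, $\bm\pi=\vv-\frac12\ep\gamma\bm W$ is conjugate to $\vq$, and $\Lambda=\vb\cdot(\vq\times\bm\pi)$ is conserved. In spheroidal coordinates,
\[
2\Sigma E=\Delta\pi_r^2-2r-\frac{\Lambda^2-2\ep\gamma\Lambda r}{\Delta}
+(b^2-y^2)\pi_y^2+\frac{\Lambda^2}{b^2-y^2}.
\]
This separates, with the constant $K=(b^2-y^2)\pi_y^2+\Lambda^2/(b^2-y^2)-2Ey^2$. In terms of $\vl=\vq\times\vv$,
\begin{equation}\label{LK}
\Lambda=\vb\cdot\vl-\ep\gamma U(b^2-y^2),\qquad
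K=\ell^2-(\vb\cdot\vv)^2+2Uy^2-2\ep\gamma U\,\vb\cdot\vl .
\end{equation}
We define the constants $L$ and $L_S$ by
\begin{equation}\label{LLS}
L^2=K-2\ep XE\Lambda,\qquad aL_S=\Lambda-\ep X(K+Eb^2).
\end{equation}
Substitution of (\ref{new}) shows that $L^2=|\vx\times\vp|^2+O(a^2)$, $L_S=(\vx\times\vp)\cdot\va/a+O(a)$ and $b^2=a^2+2\ep XaL_S$. The separated equations are
\begin{equation}\label{RY}
\begin{aligned}
\Sigma^2\dot r^2&=R(r)=2Er^4+2r^3-kr^2+2\beta r-\alpha,\\
\Sigma^2\dot y^2&=Y(y)=\alpha-ky^2-2Ey^4,
\end{aligned}
\end{equation}
where
\begin{equation}\label{kba}
\begin{aligned}
k&=K-2Eb^2=L^2-2Ea^2-2\ep XEaL_S,\\
\beta&=b^2-\ep\gamma\Lambda=a^2-\ep(2-X)aL_S,\\
\alpha&=b^2K-\Lambda^2=a^2(L^2-L_S^2).
\end{aligned}
\end{equation}
To first order in $a$, the radial equation is that of Ref.~\cite{GPV}.

A bound orbit lies on a torus $0<r_{\min}\le r\le r_{\max}$, $|y|\le y_0$. Its invariant measure is $\Sigma\,dr\,dy\,d\varphi/\sqrt{RY}$. The average of a scalar $f$ and the mean radial period are
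\begin{equation}\label{avg}
\av{f}=\frac1T\oint\frac{dr}{\sqrt R}\,\av{\Sigma f}_y,\qquad
T=\oint\frac{dr}{\sqrt R}\,\av{\Sigma}_y ,
\end{equation}
where $\langle\ \rangle_y$ is the mean over a cycle of $y$ with weight $dy/\sqrt Y$. On a nonresonant torus $\langle f\rangle$ is the time average. On a resonant one it also includes an average over the initial phases.

We shall need the flows generated by the constants. Let $D_E$, $D_\Lambda$ and $D_K$ be the Hamiltonian vector fields of $E$, $\Lambda$ and $K/2$ in the auxiliary system. They leave $\vb$ fixed, commute with each other and preserve the measure on each torus. They can thus be integrated by parts in (\ref{avg}). Explicitly, $D_E=d/dt$ and
\begin{equation}\label{D}
\begin{gathered}
D_\Lambda\vq=\vb\times\vq,\qquad
D_K\vq=\vl\times\vq-(\vb\cdot\vv)\vb-\ep\gamma U\,\vb\times\vq,\\
D_\Lambda=b\,\partial_\varphi,\qquad
D_K=-y^2D_E+\Sigma\dot y\,\partial_y+\frac{b\Lambda}{b^2-y^2}\,\partial_\varphi .
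\end{gathered}
\end{equation}
The true bracket differs from the auxiliary one by the term in parentheses in (\ref{qC}). This term is $D_K\vq+b^2\vv$ for $C=\Lambda$, and $2\Lambda\vv$ for $C=K$. With (\ref{LLS}) we find
\begin{equation}\label{flows}
\begin{gathered}
\{\,\cdot\,,E\}=D_E,\qquad
\{\,\cdot\,,L^2\}=2D_K-2\ep XE\,D_\Lambda,\\
\{\,\cdot\,,aL_S\}=D_\Lambda-\ep XD_K .
\end{gathered}
\end{equation}
These relations hold on $\vq$ and on $\vb$. They also hold on $\vv=\dot\vq$, since both sides commute with $d/dt$.

\section{Averaged losses to all orders in the spin}

From here on, two juxtaposed vectors denote their symmetric trace-free product, and a colon denotes contraction. At fixed $\va$ the mass moments are of order $\ep^0$ and the current moments are of order $\ep^{-1}$. Octupoles and higher moments therefore enter the losses at relative order $\ep^2$, and only the two quadrupoles are needed \cite{SSV}. They are
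\begin{equation}\label{IJ}
\begin{aligned}
I&=\sum_A m_A\bigl[\vx_A\vx_A-\va_A\va_A+\tfrac83\ep\,\vx_A(\vv_A\times\va_A)-\tfrac43\ep\,\vv_A(\vx_A\times\va_A)\bigr],\\
\ep J&=\sum_A m_A\bigl[\tfrac32\vx_A\va_A+\ep\,\vx_A(\vx_A\times\vv_A)-\ep\,\va_A(\va_A\times\vv_A)\bigr].
\end{aligned}
\end{equation}
The terms linear in the spin are those of Kidder \cite{Kidder}. The quadratic terms are the moments of the density $m_A\cos(\va_A\cdot\nabla)\delta$, moving with velocity $\vv_A$, in the stress tensor of Ref.~\cite{SSV}. Terms with three or more derivatives of $\delta$ do not contribute at this order.

In the centre-of-mass frame, $\vx_1=X(\vq-\ep\vv\times\va)$ and $\vx_2=-(1-X)\vq$. We insert these together with $\va_1=\vb-\ep X\vl$ and $\va_2=0$, and use the identity $\vq(\vv\times\vb)+\vv(\vb\times\vq)+\vb\vl=0$. Up to a multiple of the constant tensor $\vb\vb$, the complex moment $\cM=(I-\frac43i\ep J)/\mu$ is
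\begin{equation}\label{M}
\begin{aligned}
\cM=\vw\vw+\ep\Bigl\{&\tfrac13X\bigl[\vq(\vb\times\vv)+\vv(\vb\times\vq)\bigr]+(2-X)\,\vb\vl\\
&+\tfrac23i\bigl[(2-X)\,\vq\vl-\vb(\vb\times\vv)\bigr]\Bigr\}.
\end{aligned}
\end{equation}

The reaction on the orbit and on the spin is generated by the coupling $\frac15\ep^5I:I^{(5)}+\frac{16}{45}\ep^7J:J^{(5)}$, in which the fifth time derivatives are treated as external fields \cite{RR}. A constant of the motion $C$ therefore changes at the rate
\[
\dot C=-\frac{\mu}{5c^5}\re\bigl(\{\cM,C\}:\bar\cM^{(5)}\bigr).
\]
The length $a$ commutes with all variables and does not change. We average, integrate twice by parts and use (\ref{flows}). The losses are
\begin{equation}\label{main}
\boxed{\begin{aligned}
\Bigl\langle\frac{dE}{dt}\Bigr\rangle&=-\frac{\mu}{5c^5}\,F_E,\\
\Bigl\langle\frac{dL^2}{dt}\Bigr\rangle&=-\frac{2\mu}{5c^5}\,(F_K-\ep XEF_\Lambda),\\
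a\Bigl\langle\frac{dL_S}{dt}\Bigr\rangle&=-\frac{\mu}{5c^5}\,(F_\Lambda-\ep XF_K),\\
F_C&=\av{\re\,D_C\ddot\cM:\bar\cM^{(3)}} .
\end{aligned}}
\end{equation}
Every derivative here is an algebraic operation, given by (\ref{eom}) and (\ref{D}). Each loss is thus the explicit double integral (\ref{avg}), exact in the spin.

\paragraph{Reduction to residues.}
The integrand of $F_C$ is a polynomial in $1/\rho$, $1/\bar\rho$ and the scalar and triple products of $\vq,\vv,\vb$. These are expressed by $r,y,\dot r,\dot y$ and the constants. Terms odd in $\dot r$ or $\dot y$ average to zero, and (\ref{RY}) removes the even powers. So $\Sigma$ times the integrand may be replaced by a function
\[
f_C(r,y)=\mbox{polynomial}/\Sigma^n .
\]

This function is bounded as $r\to\infty$ at fixed $y$. Indeed, in that limit $\vq=O(r)$, while $\vv$ and $\vl$ are bounded and have time derivatives $O(r^{-2})$. Each further time derivative gains a factor $1/r$. Hence $\ddot\cM=2\vv\vv+O(r^{-1})$ and $\cM^{(3)}=O(r^{-2})$. By (\ref{D}), no $D_C$ raises the order in $r$.

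Now fix $E<0$, $L>0$ and $L_S$, with $1+2EL^2>0$, and let $a$ be small. Two roots of $R$ are close to the Keplerian turning points. The other two roots, and the poles $r=\pm iy$, lie inside a fixed circle $|r|=r_0<r_{\min}$. The contour around $[r_{\min},r_{\max}]$ can be deformed onto this circle. There is no contribution from infinity, since $f_C/\sqrt R=O(r^{-2})$. On the circle we expand $f_C=\sum_{m,n\ge0}f_{C,mn}\,r^{-m}y^n$ and obtain
\begin{equation}\label{res}
\begin{aligned}
TF_C&=2\pi\sum_{m,n}f_{C,mn}\,N_m\av{y^n}_y,\\
N_m&=\frac1{2\pi i}\oint_{|r|=r_0}\frac{dr}{r^{m+1}}
\Bigl(k-2r-2Er^2-\frac{2\beta}{r}+\frac{\alpha}{r^2}\Bigr)^{-1/2}.
\end{aligned}
\end{equation}
For the polar mean put $y=y_0\sin\psi$, where $ky_0^2+2Ey_0^4=\alpha$. The weight becomes $[k+2Ey_0^2(1+\sin^2\psi)]^{-1/2}d\psi$.

The integrands are now analytic at $a=0$, uniformly on the circles of $r$ and $\psi$. The Taylor series in $a$ therefore converges near $a=0$ and can be computed term by term. For each $n$ only finitely many $m$ occur, and $\langle y^n\rangle_y=O(a^n)$. Each Taylor coefficient of $N_m$ is a residue at the single pole $r=0$. Consequently, {\em at every order in the spin, the loss per period of each constant is a polynomial in $E$, $L_S$, $L$ and $1/L$, and it is at most linear in $X$ apart from the factor $\mu$.} The same deformation applies to $T$, except that infinity then contributes $2\pi(-2E)^{-3/2}$.

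\paragraph{The even powers of the spin.}
We next reduce the part of $F_C$ that comes from the term $\vw\vw$ of (\ref{M}). Write $D=D_C$, $\vxi=D\vq$, $\vg=\dot\vv$ and
\[
h=\vw\cdot\bar\vw=\re\rho^2+2b^2,\qquad \omega=\vw\cdot\vg-U,\qquad \rho^{-3}=A+iB .
\]
Suppose that $\vxi\cdot\vg=DU$. This is true for every $D$ when $\ep=0$, and for $D_E$ at order $\ep$ as well. Put $s=\vxi\cdot\vv$, $j=\vv\cdot D\vg$ and $n=g^2D(\vq\cdot\vv)$. Then
\[
\vv\cdot\dot\vxi=DU,\quad \dot s=2DU,\quad \vxi\cdot\dot\vg=j,\quad
\dot\vxi\cdot\vg=D\dot U-j,\quad \vv\cdot\dot\vg=\ddot U-g^2 .
\]
We must contract $2\vxi\vg+2\vw D\vg+4\vv\dot\vxi$ with $2\bar\vw\dot\vg+6\vv\vg$. Before the traces are removed, the real parts of the six products are, up to total derivatives,
\[
\begin{array}{c|cc}
&2\bar\vw\dot\vg&6\vv\vg\\ \hline
2\vxi\vg&2j\,\vq\cdot\vg-n&6sg^2+6\dot UDU\\
2\vw D\vg&2h\,\dot\vg\cdot D\vg+2\re\dot\omega D\bar\omega&6j\,\vq\cdot\vg-3n\\
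4\vv\dot\vxi&4j(v^2+\vq\cdot\vg)-2n+4sg^2+8\dot UDU&-12jv^2-12\dot UDU
\end{array}
\]
Removing the traces subtracts $\frac43\re(\dot\omega+3\dot U)D(\bar\omega+3U)$. The total is
\begin{equation}\label{id}
\begin{aligned}
\bigl\langle&10sg^2+3\dot h\,D(g^2)+(12\vq\cdot\vg-8v^2)j+2h\,\dot\vg\cdot D\vg\\
&+\tfrac23\re\dot\omega D\bar\omega-8\dot UD\re\omega-10\dot UDU\bigr\rangle .
\end{aligned}
\end{equation}
For $\ep=0$ we have
\begin{gather*}
2\vw\cdot\vg=-\frac1\rho-\frac h{\bar\rho^3},\qquad
2g^2=\re\frac1{\rho^4}+\frac h{\Sigma^3},\qquad
j=-As+3\re\frac{\dot\rho D\rho}{\rho^3},\\
\dot\vg\cdot D\vg=A^2s+\re\Bigl[\Bigl(\frac9{2\rho^6}-\frac{6A}{\rho^3}\Bigr)\dot\rho D\rho\Bigr]
+\frac{9h}{2\Sigma^4}\re\dot\rho D\bar\rho .
\end{gather*}
Then (\ref{id}) becomes $\av{G_0s+\re(G_1\dot\rho D\rho)+G_2\re\dot\rho D\bar\rho}$, where
\begin{equation}\label{G}
\begin{aligned}
G_0&=\re\Bigl(\frac{16E}{\rho^3}+\frac{16}{\rho^4}+\frac{11}{\rho^3\bar\rho}+\frac{4h}{\rho^6}\Bigr)+\frac{9h}{\Sigma^3},\\
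G_1&=-\frac{48E}{\rho^3}-\frac{40}{\rho^4}-\frac{33}{\rho^3\bar\rho}+\frac1{\rho\bar\rho^3}+\frac{2h}{\rho^6}-\frac{25h}{\Sigma^3},\\
G_2&=\frac{17}{6\Sigma^2}+\frac{21h^2}{2\Sigma^4}-\re\Bigl(\frac{26\bar\rho}{3\rho^5}+\frac{3h}{\Sigma^2\rho^2}\Bigr).
\end{aligned}
\end{equation}
Put $G_\pm=G_2\pm\re G_1$, and note that $D_Kr=-y^2\dot r$ and $D_Ky=r^2\dot y$. All even powers of the spin in the three losses are then summed by
\begin{equation}\label{even}
\begin{aligned}
F_E^{(0)}&=\av{2(E+U)G_0+(G_+R+G_-Y)/\Sigma^2},\\
F_\Lambda^{(0)}&=\Lambda\av{G_0},\\
F_K^{(0)}&=\av{(K-2Uy^2)G_0+(r^2G_-Y-y^2G_+R)/\Sigma^2}.
\end{aligned}
\end{equation}

\paragraph{The odd powers of the spin.}
These are contained in (\ref{main}) and (\ref{res}) for all three constants. We write out the shortened form only for the power.

By (\ref{eom}), $\vg$ acquires the term $\ep\gamma(B\vl+A\vv\times\vb)$. In (\ref{id}) this changes $\vw\cdot\vg$, $g^2$, $j$ and $|\dot\vg|^2$ by $\ep\gamma\Lambda$ times
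\[
\bar\rho^{-3},\qquad -2\Sigma^{-3},\qquad \Sigma^{-3},\qquad -2A\Sigma^{-3}-18|\dot\rho|^2\Sigma^{-4},
\]
respectively. The resulting change of (\ref{id}) is $\ep\gamma\Lambda\langle Q_0\rangle$, with
\begin{align*}
Q_0={}&-\frac{56E+62U+10hA}{\Sigma^3}-24(E+U)A^2\\
&+\re\Bigl[\Bigl(\frac2{\rho^6}+\frac{56}{\Sigma^3}\Bigr)\dot\rho^2\Bigr]-\frac{18h+48b^2}{\Sigma^4}|\dot\rho|^2 .
\end{align*}
There remain the cross terms between the two parts of (\ref{M}). In them we may use
\begin{gather*}
\ddot\vq=-A\vq-B\vb,\qquad \dot\vl=B\,\vb\times\vq,\qquad \vb\cdot\vl=\Lambda,\\
(\vq\vq)^{(3)}=-8A\vq\vv-6B\vb\vv-2\dot A\vq\vq-2\dot B\vb\vq .
\end{gather*}
Put $z=ry$. We contract, and integrate by parts the terms containing $\ddot A$, $\ddot B$, $A\dot A$ or $\dot AB$. This gives
\begin{align*}
\av{(\vq\vq)^{(4)}:D_\Lambda(\vq\vq)^{(3)}}&=2\Lambda\av{Q_1},&
\av{(\vb\vq)^{(4)}:D_\Lambda(\vb\vq)^{(3)}}&=\tfrac12\Lambda\av{Q_2},\\
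\av{(\vb\vl)^{(3)}:(\vq\vq)^{(3)}}&=\Lambda\av{Q_3},&
\av{(\vq\vl)^{(3)}:(\vb\vq)^{(3)}}&=\tfrac12\Lambda\av{Q_4},
\end{align*}
where
\begin{align*}
Q_1&=16A^2v^2+(20\dot A^2+48A^3)q^2+(24\dot A\dot B+56A^2B)z\\
&\quad+40A\dot B\dot z+b^2(7\dot B^2+9AB^2),\\
Q_2&=b^2(3\dot A^2+A^3),\\
Q_3&=(8\dot A\dot B+4A^2B)z+12A\dot B\dot z+b^2(5\dot B^2+3AB^2),\\
Q_4&=(\dot A^2+A^3)q^2+(6\dot A\dot B+8A^2B)z-2A\dot B\dot z+b^2(2\dot B^2+6AB^2).
\end{align*}
The power to all orders in the spin is therefore given by
\begin{equation}\label{power}
F_E=F_E^{(0)}+\ep\Lambda\av{\gamma Q_0-\tfrac23XQ_1-\tfrac43Q_2+(2-X)(2Q_3-\tfrac43Q_4)} ,
\end{equation}
where $F_E^{(0)}$ is evaluated with the full $b$, $R$ and $Y$.

\paragraph{The power through fourth order.}
Let $u=1/r$, $\cE=2E$, $\lambda=y^2u^2$ and $\nu=\beta u^2$. We insert $b^2=\beta+\ep\gamma\Lambda$ in (\ref{power}) and expand. Then $\Sigma$ times the integrand is $f_0+f_+R+f_-Y+\ep\Lambda(f_1+Xf_2)$, where, to the order needed,
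\begin{align*}
f_0&=8\cE^2u(1-5\lambda+9\lambda^2)+\cE u^2(56-384\lambda+1240\lambda^2+26\nu-196\nu\lambda)\\
&\quad+u^3(80-656\lambda+2656\lambda^2+52\nu-444\nu\lambda),\\
f_+&=-24\cE u^5(1-7\lambda+22\lambda^2)\\
&\quad-u^6(\tfrac{280}3-800\lambda+3178\lambda^2+10\nu+104\nu\lambda-42\nu^2),\\
f_-&=24\cE u^5(1-7\lambda)+u^6(\tfrac{290}3-558\lambda+82\nu),\\
f_1&=-\cE u^4(28+16\lambda)-u^5(\tfrac{272}3-272\lambda+44\nu)\\
&\quad+u^8[(36-64\lambda-60\nu)R+172Y],\\
f_2&=-\tfrac13\cE u^4(74-328\lambda)-u^5(96-824\lambda+\tfrac{152}3\nu)\\
&\quad-u^8[(78-1888\lambda+108\nu)R+154Y].
\end{align*}
To the same order, $\langle y^2\rangle_y=\alpha/(2k)-9\cE\alpha^2/(16k^3)$ and $\langle y^4\rangle_y=3\alpha^2/(8k^2)$. Put $\tilde\beta=\beta/k^2$ and $\tilde\alpha=\alpha/k^3$, with $k,\beta,\alpha$ from (\ref{kba}). The residues (\ref{res}) give, up to $O(a^5)$,
\begin{align}
\Bigl\langle\frac{dE}{dt}\Bigr\rangle&=-\frac{2\pi\mu}{5c^5Tk^{7/2}}
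\sum_{i,j}\tilde\beta^i\tilde\alpha^j\Bigl[e_{ij}+\frac{\ep aL_S}{k^2}(o_{ij}+Xo'_{ij})\Bigr],\label{quartic}\\
\frac{T}{2\pi}&=(-2E)^{-3/2}+k^{3/2}\bigl(\tfrac32\tilde\beta^2-6\tilde\beta\tilde\alpha+\tfrac{75}{16}\tilde\alpha^2\bigr).\nonumber
\end{align}
In the notation $[c_0,c_1,\dots]=\sum_nc_n(2Ek)^n$, the coefficients are
\begin{align*}
e_{00}&=\tfrac13[425,\,366,\,37],\\
e_{10}&=\tfrac1{24}[67473,\,64925,\,13215,\,291],\\
e_{01}&=-\tfrac1{48}[199269,\,237825,\,67275,\,2559],\\
e_{20}&=\tfrac1{192}[8816379,\,9410940,\,2572290,\,153020,\,315],\\
e_{11}&=-\tfrac1{192}[26786331,\,34453188,\,12377610,\,1171380,\,11475],\\
e_{02}&=\tfrac1{256}[28891005,\,45281502,\,21598080,\,3186570,\,69899],\\
o_{00}&=-\tfrac1{24}[16002,\,20090,\,5790,\,198],\\
o_{10}&=-\tfrac1{96}[1673529,\,2192652,\,769230,\,62300,\,225],\\
o_{01}&=\tfrac1{96}[2418273,\,3847536,\,1813770,\,249480,\,4365],\\
o'_{00}&=-\tfrac1{24}[20601,\,26845,\,8295,\,339],\\
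o'_{10}&=-\tfrac1{96}[2095665,\,2810808,\,1025010,\,89600,\,405],\\
o'_{01}&=\tfrac1{192}[6068205,\,9835056,\,4769730,\,689640,\,13545].
\end{align*}

\paragraph{Two aligned spins.}
For planar orbits the series can be summed, and the companion may be a spinning black hole too. Let $a_1,a_2$ be the Kerr radii along the orbital normal, and put
\[
a=a_1+a_2,\quad a_-=a_1-a_2,\quad a_*=Xa_1+(1-X)a_2,\quad \Gamma=2a+a_* .
\]
The Hamiltonian is (\ref{H}) with $\va_*$ in place of $X\va$ \cite{VS}. The spins and $L=|\vx\times\vp|$ are constant. Represent $\vq=\vx+\frac12\ep\vp\times\va_*$ by a complex number $\zeta$, and define $r^2=|\zeta|^2-a^2-2\ep a_*L$. Hamilton's equations give
\[
\ddot\zeta=-u^3(\zeta+i\ep\Gamma\dot\zeta),\qquad
v^2=|\dot\zeta|^2=\cE+2u,\qquad
\im\bar\zeta\dot\zeta=L+\ep(a_*E+\Gamma u).
\]
The radial equation is (\ref{RY}) with $y=\alpha=0$ and
\[
k=L^2-2Ea^2-2\ep a_*EL,\qquad \beta=a^2-\ep(2a-a_*)L .
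\]
With $\hat a=a_--\frac23\ep(1-2X)L$, the moments (\ref{IJ}) reduce to the three amplitudes
\[
M_2=\zeta^2+\tfrac23i\ep a_*\zeta\dot\zeta,\qquad
M_1=\hat a\,(\zeta+\tfrac13i\ep a\dot\zeta),\qquad M_0=r^2 .
\]
Since $L$ generates rotations of the plane, the losses of $E$ and $L$ are $-\mu/(5c^5)$ times
\begin{align*}
F_E&=\av{\tfrac12|M_2^{(3)}|^2+2|M_1^{(3)}|^2+\tfrac16|M_0^{(3)}|^2},\\
F_L&=\im\av{\bar M_2^{(2)}M_2^{(3)}+2\bar M_1^{(2)}M_1^{(3)}} .
\end{align*}
We differentiate with the equation of motion. We then eliminate $\dot r^2$ by the identity $\langle\dot r^2u^n\rangle=\langle\theta u^n\rangle/n$, where $\theta=d(r\dot r)/dt=\cE+u-\beta u^3$. In terms of
\begin{align*}
P_2&=32v^2(u^4+\beta u^6)-\theta(\tfrac{15}2u^4+2\beta u^6-\tfrac94\beta^2u^8),\\
P_1&=v^2u^6+\theta(\tfrac12u^6+\tfrac98\beta u^8),\qquad
P_0=\theta(\tfrac16u^4-\tfrac23\beta u^6+\tfrac34\beta^2u^8),
\end{align*}
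the result is
\begin{align}
F_E={}&\av{P_2+2\hat a^2P_1+P_0}-\ep L\,\bigl\langle\Gamma(12\cE+44u+20\beta u^3)u^6\nonumber\\
&+\tfrac13a_*(92\cE+220u+36\beta u^3+45\beta\theta u^2)u^6\nonumber\\
&+a_-^2\bigl[\tfrac94(\Gamma+2a)\theta+4(\Gamma+\tfrac13a)u\bigr]u^8\bigr\rangle,\label{alE}\\
F_L={}&(L+\ep a_*E)\av{8\cE u^3+40u^4+(24\beta+2\hat a^2)u^6}\nonumber\\
&-\ep\,\bigl\langle4\Gamma(2\cE^2+10\cE u+8u^2+5\beta\cE u^3+7\beta u^4+\beta^2u^6)u^3\nonumber\\
&+\tfrac43a_*P_2+a_-^2\bigl[2\Gamma(v^2+\beta u^3)u^6+\tfrac43aP_1\bigr]\bigr\rangle .\label{alL}
\end{align}
These are averages of polynomials in $u$, and
\[
T\av{u^{n+2}}=2\pi N_n=\oint\frac{u^n\,du}{\sqrt{V}},\qquad V=\cE+2u-ku^2+2\beta u^3 .
\]
Put $u_1=1/r_{\max}$, $u_2=1/r_{\min}$ and $d=k-2\beta(2u_1+u_2)$. Then $V=(u-u_1)(u_2-u)[d-2\beta(u-u_1)]$. Let $\mathsf K$ and $\mathsf E$ be the complete elliptic integrals of parameter $2\beta(u_2-u_1)/d$. We obtain
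\begin{equation}\label{ell}
\begin{gathered}
N_0=\frac{2\mathsf K}{\pi\sqrt d},\qquad
N_1=u_1N_0+\frac{\sqrt d}{\pi\beta}(\mathsf K-\mathsf E),\\
(2n+3)\beta N_{n+2}=(n+1)kN_{n+1}-(2n+1)N_n-n\cE N_{n-1}.
\end{gathered}
\end{equation}
The recurrence states that the derivative of $u^n\sqrt V$ integrates to zero over a cycle. Equations (\ref{alE})--(\ref{ell}) give the losses per period in closed form, to all orders in both spins and for any eccentricity.

\paragraph{Limiting cases and earlier work.}
The term of (\ref{quartic}) that is linear in the spin is
\[
\frac{\mu(-2E)^{3/2}aL_S}{10c^6L^{11}}
\bigl([12579,\,12495,\,2685,\,65]-X[3906,\,4165,\,1020,\,33]\bigr),
\]
with $k=L^2$. Since $S=(1-X)ac$, this is the power of Ref.~\cite{GPV}, including its dependence on the mass ratio.

For one aligned spin and a circular orbit of frequency $\Omega$, put $\sigma=a\Omega^{2/3}$. The ratio of the power to its Newtonian value becomes
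\[
1+\frac{33}{16}\sigma^2+\frac{17}{16}\sigma^4
-\ep a\Omega\Bigl(\frac{11-6X}4+\frac{71-106X}{24}\sigma^2+\frac{3-71X}{24}\sigma^4\Bigr).
\]
This is the quintic polynomial of Siemonsen, Steinhoff and Vines \cite{SSV}.

The limit $X\to0$ can be compared with black hole perturbation theory. The $a^2$ term of (\ref{quartic}) agrees with Sago and Fujita \cite{SF} for every inclination; we compared it through the fourth power of the eccentricity. On spherical orbits, (\ref{main}) reproduces their linear and quadratic spin terms in the losses of $L_S$ and of the Carter constant $L^2-L_S^2$. On the same orbits, the relative cubic term of the power is $\ep a^3r^{-7/2}(1195x-1799x^3)/48$, where $x^2=1-y_0^2/a^2$. This agrees with Eq.~(4.5) of Castillo {\em et al.} \cite{Cas1}.

The test-mass series reach 6PN order on generic orbits \cite{SFIN}, 10PN on equatorial orbits \cite{Cas2} and 12PN on spherical orbits \cite{Cas1}. They include subleading PN terms, which we omit, but they stop at finite order and do not give the dependence on $X$. For comparable masses, the averaged evolution of eccentric precessing binaries is known at second order in the spins \cite{SS}, where it was recently completed by Morras \cite{Morras}. For aligned spins it is known through 3PN, again at second order in the spins \cite{HK}. Marsat \cite{Marsat} gave the instantaneous cubic energy flux and specialized it to circular orbits.

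Obtaining the loss of a Carter constant from the flow that it generates is familiar from Kerr inspirals \cite{balance}, and Flanagan and Hinderer \cite{FH} found the effect of the quadrupole moment on that loss. Conserved quantities beyond the test-mass limit have been found for scattering at low orders in $G$ \cite{ABGZ}. Our averages are taken over the tori of the Hamiltonian (\ref{H}). We have not examined whether these tori survive the omitted $\ep^2$ terms when the masses are comparable.

\begin{thebibliography}{99}
\bibitem{GPV} L. \'A. Gergely, Z. Perj\'es and M. Vas\'uth, {\em Radiation backreaction in spinning binaries}, arXiv preprint (January 1998); {\em Phys. Rev.} D {\bf 57}, 876 and 3423 (1998).
\bibitem{VS} J. Vines and J. Steinhoff, {\em Phys. Rev.} D {\bf 97}, 064010 (2018), arXiv:1606.08832.
\bibitem{SSV} N. Siemonsen, J. Steinhoff and J. Vines, {\em Phys. Rev.} D {\bf 97}, 124046 (2018), arXiv:1712.08603.
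\bibitem{SS} L. \'A. Gergely and Z. Keresztes, {\em Phys. Rev.} D {\bf 67}, 024020 (2003); A. Klein, Y. Boetzel, A. Gopakumar, P. Jetzer and L. de Vittori, {\em Phys. Rev.} D {\bf 98}, 104043 (2018).
\bibitem{Morras} G. Morras, arXiv:2612.17539.
\bibitem{HK} Q. Henry and M. Khalil, arXiv:2308.13606.
\bibitem{NW} E. T. Newman and J. Winicour, {\em J. Math. Phys.} {\bf 15}, 1113 (1974); for the Poisson structure see J.-H. Kim, arXiv:2309.11886.
\bibitem{Euler} C. M. Will, {\em Phys. Rev. Lett.} {\bf 102}, 061101 (2009); K. Glampedakis and T. A. Apostolatos, arXiv:1301.3309; A. Eleni and T. A. Apostolatos, arXiv:1912.03499.
\bibitem{Kidder} L. E. Kidder, {\em Phys. Rev.} D {\bf 52}, 821 (1995).
\bibitem{RR} L. Blanchet, {\em Phys. Rev.} D {\bf 55}, 714 (1997); N. T. Maia, C. R. Galley, A. K. Leibovich and R. A. Porto, arXiv:1705.07934 and arXiv:1705.07938.
\bibitem{SF} N. Sago and R. Fujita, arXiv:1505.01600.
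\bibitem{Cas1} J. C. Castillo, C. R. Evans, C. Kavanagh, J. Neef, A. Ottewill and B. Wardell, arXiv:2411.09700.
\bibitem{SFIN} N. Sago, R. Fujita, S. Isoyama and H. Nakano, arXiv:2603.27941.
\bibitem{Cas2} J. C. Castillo, C. Munna, Z. Nasipak, J. D. Brown and C. R. Evans, arXiv:2611.30437.
\bibitem{Marsat} S. Marsat, arXiv:1411.4118.
\bibitem{balance} N. Sago, T. Tanaka, W. Hikida, K. Ganz and H. Nakano, {\em Prog. Theor. Phys.} {\bf 115}, 873 (2006); S. Isoyama, R. Fujita, H. Nakano, N. Sago and T. Tanaka, {\em Prog. Theor. Exp. Phys.} {\bf 2019}, 013E01.
\bibitem{FH} \'E. \'E. Flanagan and T. Hinderer, arXiv:0704.0389.
\bibitem{ABGZ} D. Akpinar, G. R. Brown, R. Gonzo and M. Zeng, arXiv:2508.10761.
\end{thebibliography}

\end{document}
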